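# Non-contractible periodic trajectories and Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a closed manifold $M$, a $1$-periodic vector field $Z$ and a non-trivial homotopy class of loops $\gamma$, we show that the $1$-periodic trajectories of $Z$ in $\gamma$, if all non-degenerate, have signed count zero. The proof is one application of Stokes' theorem to an explicit open subset of $[0,1]\times\mathbb R^k$. It yields the theorem of Burghelea and Haller on non-contractible trajectories of symplectic vector fields, without their hypotheses on the symplectic form and the flux.

**Contents**

1. Introduction
2. Topological data and associated loops
3. The signed count and the proof of Theorem 1.1
4. Appendix (An example)

## 1. Introduction

Let $M$ be a closed connected manifold and $Z_t$, $t\in S^1=\mathbb R/\mathbb Z$, a smooth time dependent vector field on $M$, with flow $\Psi_t$, $\Psi_0=\mathrm{id}$. Via $x\mapsto x(0)$, the solutions $x:S^1\to M$ of $x'(t)=Z_t(x(t))$ correspond bijectively to the fixed points of $\Psi_1$. Such a trajectory is *non-degenerate* if $\det(\mathrm{id}-d_{x(0)}\Psi_1)\neq0$, and then we put
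$$
\sigma(x):=\operatorname{sign}\det(\mathrm{id}-d_{x(0)}\Psi_1).
$$
For a free homotopy class of loops $\gamma$, let $\mathcal P_\gamma$ be the set of $1$-periodic trajectories belonging to $\gamma$.

When $M$ carries a symplectic form $\omega$ preserved by the flow, the contractible trajectories can be counted by Floer theory, cf. [SZ92] and [LO95]. Burghelea and Haller [BH01] treated the other classes. They assume that $(M,\omega)$ is weakly monotone, that $\beta=[i_{Z_t}\omega]$ is constant in $t$, and that $\beta(\gamma)\neq0$. They construct a Floer complex generated by $\mathcal P_\gamma$, prove that it is acyclic, and deduce the two assertions below. We will prove these assertions with no symplectic assumption.

**Theorem 1.1.** *Let $M$ and $Z$ be as above, and let $\gamma$ be a non-trivial free homotopy class of loops in $M$. Then:*

1. *If $\mathcal P_\gamma$ contains a non-degenerate trajectory, it contains a second trajectory, which may be degenerate.*
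2. *If every element of $\mathcal P_\gamma$ is non-degenerate, then $\mathcal P_\gamma$ is a finite set of even cardinality.*

*Remark 1.2.* This contains Theorem 1.1 of [BH01]. It also contains the extensions announced there, to arbitrary closed symplectic manifolds and to $\beta(\gamma)=0$. The latter was known to Ono as well, see Remark 1.2 in [BH01]. The second trajectory is "geometrically different" in the sense of Corollary 5.10 in [BH01]: it is another solution, so the two graphs in $S^1\times M$ are disjoint. See Remark 3.5 and section 4 for more on this point.

We claim no novelty for the statement. The shortest earlier route to it known to us is classical Nielsen theory [J83], whose relation to Floer theory is discussed in [Fe02]. The initial points of the trajectories in $\mathcal P_\gamma$ form a fixed point class of $\Psi_1$. Along the flow this class corresponds to an empty class of the identity, so its index vanishes. That deduction is brief because the work lies in the quoted theorems. One needs an index for possibly degenerate sets of fixed points, its independence of choices, its additivity and homotopy invariance, and the correspondence of classes under homotopies.

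The proof below needs none of these. It also uses no transversality, Sard's theorem, covering spaces, orientation of $M$ or homology. Apart from a tubular neighborhood of $M$ in Euclidean space, it rests on the inverse function theorem, the change of variables formula and Stokes' theorem. We show that a certain integral vanishes for *every* test form, and then pick one test form for which the integral is the signed count. No invariant has to be defined along the way.

The ingredients have well known sources. Sorting fixed points by homotopy classes is Nielsen's idea. Passing to Euclidean space by a retraction is the device used in Dold's construction of the index [D65]. Counting zeros by integrating a pulled back bump form is due to Heinz [He59], see also [Ma04], and [FR98] for integral formulas for the Lefschetz number. The use of Stokes' theorem is modelled on the familiar proof that a ball does not retract onto its boundary. Our contribution is only to combine these ideas so that the general theories become unnecessary.

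## 2. Topological data and associated loops

Embed $M$ in some $\mathbb R^k$. By the $\varepsilon$-neighborhood theorem ([GP74], chapter 2, §3) there is an $\varepsilon>0$ such that every point $z$ of
$$
U:=\{z\in\mathbb R^k\mid \operatorname{dist}(z,M)<\varepsilon\}
$$
has a unique nearest point $r(z)\in M$, and $r:U\to M$ is smooth. By the triangle inequality, $r$ is constant on the segment from $r(z)$ to $z$. Define
$$
F:[0,1]\times U\to\mathbb R^k,\qquad F(s,z):=z-\Psi_s(r(z)),
$$
and let $V:=\{|F|<\varepsilon\}$, an open subset of $[0,1]\times\mathbb R^k$.

To $(s,z)\in V$ we associate a loop $\ell_{s,z}$ in $M$. It follows the flow from $r(z)$ to $\Psi_s(r(z))$ and returns along the projection of a chord. Precisely, it is the concatenation of the paths
$$
t\mapsto\Psi_{ts}(r(z))\qquad\text{and}\qquad t\mapsto r\bigl(\Psi_s(r(z))+tF(s,z)\bigr),\qquad t\in[0,1].
\tag{2.1}
$$
The second path is defined because $\Psi_s(r(z))\in M$ and $|F(s,z)|<\varepsilon$, and it ends at $r(z)$. Both paths are continuous in $(s,z,t)$. Hence the free homotopy class of $\ell_{s,z}$ is constant on each component of $V$, and
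$$
W:=\{(s,z)\in V\mid \ell_{s,z}\in\gamma\}
$$
is open and closed in $V$. Put $W_s:=\{z\mid(s,z)\in W\}$ and $f:=F(1,\cdot):W_1\to\mathbb R^k$.

**Lemma 2.1.** *Suppose $\gamma$ is non-trivial. Then:*

1. *$W_0$ is empty.*
2. *For $\delta<\varepsilon$ the set $W\cap\{|F|\le\delta\}$ is compact.*
3. *The zeros of $f$ are the points $p=x(0)$ with $x\in\mathcal P_\gamma$, and at such a point $\det d_pf=\det(\mathrm{id}-d_p\Psi_1)$.*

*Proof.* (1) For $s=0$ both paths in (2.1) are constant, so $\ell_{0,z}\notin\gamma$.

(2) We have $\operatorname{dist}(z,M)\le|F(s,z)|$. So $\{|F|\le\delta\}$ is a closed subset of the compact set $[0,1]\times\{\operatorname{dist}(\cdot,M)\le\delta\}$. It lies in $V$, and $W$ is closed in $V$.

(3) The equation $z=\Psi_1(r(z))$ says that $z\in M$ and $\Psi_1(z)=z$. In that case $\ell_{1,z}$ is the trajectory starting at $z$ followed by a constant path. This identifies the zeros. At a zero $p$ we have $d_pf=\mathrm{id}-d_p\Psi_1\circ d_pr$. This map restricts to $\mathrm{id}-d_p\Psi_1$ on $T_pM$ and induces the identity on $\mathbb R^k/T_pM$, which gives the determinant. ∎

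## 3. The signed count and the proof of Theorem 1.1

Let $\gamma$ be non-trivial, and let $\nu$ be any smooth $k$-form on $\mathbb R^k$ supported in the ball $\{|y|\le\varepsilon/2\}$. It has top degree, so it is closed. By Lemma 2.1(2) the closed form $F^*\nu$ has compact support in $W$. As an open subset of $[0,1]\times\mathbb R^k$, the set $W$ is an oriented manifold with boundary, and by Lemma 2.1(1) its boundary is $\{1\}\times W_1$. Stokes' theorem gives
$$
\int_{W_1}f^*\nu=\int_W d(F^*\nu)=0.
\tag{3.1}
$$

**Theorem 3.1.** *If $\gamma$ is non-trivial and every element of $\mathcal P_\gamma$ is non-degenerate, then $\mathcal P_\gamma$ is finite and*
$$
\sum_{x\in\mathcal P_\gamma}\sigma(x)=0.
$$

*Proof.* By Lemma 2.1(3) and the inverse function theorem, the zeros of $f$ are isolated. By Lemma 2.1(2) they form a compact set, so $\mathcal P_\gamma$ is finite. Choose disjoint connected open neighborhoods $O_x\subseteq W_1$ of the points $x(0)$, $x\in\mathcal P_\gamma$, each mapped diffeomorphically by $f$ onto a neighborhood of $0$. On $O_x$ the Jacobian of $f$ has sign $\sigma(x)$.

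The set $\{|f|\le\varepsilon/2\}\setminus\bigcup_xO_x$ is compact and contains no zero of $f$. Hence, for small $\delta\in(0,\varepsilon/2)$, the ball $B=\{|y|\le\delta\}$ satisfies $f^{-1}(B)\subseteq\bigcup_xO_x$, and $B\subseteq f(O_x)$ for every $x$. Take $\nu$ supported in $B$ with $\int\nu=1$. Then (3.1) and the change of variables formula give
$$
0=\int_{W_1}f^*\nu=\sum_{x\in\mathcal P_\gamma}\int_{O_x}f^*\nu=\sum_{x\in\mathcal P_\gamma}\sigma(x).\qquad∎
$$

**Corollary 3.2.** *Under the hypotheses of Theorem 3.1, the signs $+1$ and $-1$ occur equally often in $\mathcal P_\gamma$. In particular $|\mathcal P_\gamma|$ is even.*

**Corollary 3.3.** *If $\gamma$ is non-trivial and $x\in\mathcal P_\gamma$ is non-degenerate, then there is a $\tilde x\in\mathcal P_\gamma$ which is either degenerate or satisfies $\sigma(\tilde x)=-\sigma(x)$. In particular $\tilde x\neq x$.*

*Proof.* If no element of $\mathcal P_\gamma$ is degenerate, apply Corollary 3.2. ∎

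Corollary 3.3 gives part (1) of Theorem 1.1, and Corollary 3.2 gives part (2).

*Remark 3.4.* For a symplectic vector field on a manifold of dimension $2n$ one has $\sigma(x)=(-1)^{\mu(x)-n}$, where $\mu$ is the Conley–Zehnder index, cf. [SZ92]. So in a non-trivial class there are as many trajectories of even index as of odd index. This is the conclusion of Corollary 5.9 in [BH01], here without any assumption on Floer cohomology. Our argument says nothing about the Floer cohomology itself, or about the symplectic torsion introduced in that paper.

*Remark 3.5.* The trajectory $\tilde x$ of Corollary 3.3 never arises from $x$ by a time shift preserving $Z$. Indeed, if $Z_{t+\theta}=Z_t$ for all $t$, then $\Psi_\theta$ commutes with $\Psi_1$. The linearizations of $\Psi_1$ at $x(0)$ and at $x(\theta)$ are then conjugate, so $x(\cdot+\theta)$ is non-degenerate and has the same sign as $x$.

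## 4. Appendix (An example)

This section is not used in the proof. It shows that, even under all the hypotheses of [BH01], one cannot ask for a third trajectory, nor for a second one with a different image in $M$.

Let $M=\mathbb R^2/\mathbb Z^2$ with coordinates $(u,v)$ and $\omega=du\wedge dv$. It is weakly monotone since $\pi_2(M)=0$. Let $\gamma$ be the class of $t\mapsto(0,t)$. The function
$$
H(u,v):=v+(1+\cos2\pi u)\Bigl(2+\frac{\sin2\pi v}{2\pi}\Bigr)
$$
defines a closed $1$-form $dH$ on $M$. The derivative $H_u$ vanishes only for $u\in\{0,\frac12\}$, while $H_v(\frac12,v)=1$ and $H_v(0,v)=1+2\cos2\pi v$. So the zeros of $dH$ are $(0,\frac13)$ and $(0,\frac23)$. At both points the Hessian is diagonal and invertible.

Define $Y$ by $i_Y\omega=\kappa\,dH$, with $\kappa>0$ so small that $L:=\sup\|dY\|<2\pi$, and set
$$
Z_t(u,v):=\partial_v+Y(u,v-t).
$$
This vector field is symplectic, with $\beta=[\kappa\,dv-du]$ and $\beta(\gamma)=\kappa\neq0$.

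A loop $x(t)=w(t)+(0,t)$ lies in $\mathcal P_\gamma$ if and only if $w$ is a contractible $1$-periodic trajectory of $Y$. Such a $w$ is constant, by Yorke's bound on periods [Y69]. To see this directly, note that $w'$ has mean zero, so Wirtinger's inequality gives
$$
2\pi\|w'\|_{L^2}\le\|w''\|_{L^2}\le L\|w'\|_{L^2}.
$$
Therefore $\mathcal P_\gamma$ consists of exactly the two trajectories
$$
t\mapsto(0,t+\tfrac13)\qquad\text{and}\qquad t\mapsto(0,t+\tfrac23),
$$
and they have the same image. Both are non-degenerate, because $d\Psi_1=\exp(dY)$ at the zeros of $Y$, where the eigenvalues of $dY$ are non-zero and of modulus less than $2\pi$.

## References

[BH01] D. Burghelea and S. Haller, *Non-contractible periodic trajectories of symplectic vector fields, Floer cohomology and symplectic torsion*, arXiv:math/0104013.

[D65] A. Dold, *Fixed point index and fixed point theorem for Euclidean neighborhood retracts*, Topology **4** (1965), 1–8.

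[Fe02] A. Fel'shtyn, *Floer homology, Nielsen theory and symplectic zeta functions*, arXiv:math/0211032.

[FR98] M. Frumosu and S. Rosenberg, *Mathai–Quillen forms and Lefschetz theory*, arXiv:math/9802061.

[GP74] V. Guillemin and A. Pollack, *Differential Topology*, Prentice-Hall, 1974.

[He59] E. Heinz, *An elementary analytic theory of the degree of mapping in $n$-dimensional space*, J. Math. Mech. **8** (1959), 231–247.

[J83] B. Jiang, *Lectures on Nielsen Fixed Point Theory*, Contemp. Math. **14**, Amer. Math. Soc., 1983.

[LO95] H. V. Lê and K. Ono, *Symplectic fixed points, the Calabi invariant and Novikov homology*, Topology **34** (1995), 155–176.

[Ma04] J. Mawhin, *A simple approach to Brouwer degree based on differential forms*, Adv. Nonlinear Stud. **4** (2004), 535–548.

[SZ92] D. Salamon and E. Zehnder, *Morse theory for periodic solutions of Hamiltonian systems and the Maslov index*, Comm. Pure Appl. Math. **45** (1992), 1303–1360.

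[Y69] J. A. Yorke, *Periods of periodic solutions and the Lipschitz constant*, Proc. Amer. Math. Soc. **22** (1969), 509–512.
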